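# Zero-sum cycles over abelian $p$-groups: an answer to a question of Letzter and Morrison

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite abelian group $\Gamma$, let $n(\Gamma)$ be the least $n$ such that every labelling of the arcs of the complete digraph on $n$ vertices by elements of $\Gamma$ has a directed cycle whose labels sum to zero. Letzter and Morrison asked whether $n(\mathbb Z_p^d)=O(pd)$ for primes $p$. We prove that $n(\mathbb Z_p^d)\le 3(p-1)d+3$ for every odd prime $p$. The best previous general bound was $O(pd\log d)$. More generally, we determine $n(\Gamma)$ up to an absolute constant factor for every finite abelian $p$-group. The proof adapts Diwan's induction on paths with prescribed ends, measuring progress by the degree of a polynomial instead of the number of path weights.

## 1. Introduction

The complete digraph on a set $V$ has an arc $uv$ for every ordered pair of distinct vertices. Cycles in digraphs are directed and simple, and may have length two. Given arc labels in an abelian group, a cycle is *zero-sum* if its labels add up to $0$.

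### Previous results

Alon and Krivelevich [2] introduced the problem of bounding $n(\Gamma)$ and proved $n(\mathbb Z_q)=O(q\log q)$. Mészáros and Steiner [10] proved $n(\Gamma)\le 8|\Gamma|$, which was improved to $2|\Gamma|-1$ in [1, 4]. Diwan [7] proved $n(\mathbb Z_q)\le q+2\Omega(q)$, where $\Omega(q)$ counts prime factors with multiplicity. Campbell, Gollin, Hendrey and Steiner [5] proved $n(\Gamma)\le|\Gamma|+1$ for groups of odd order, and announced the same bound for even order. This is sharp for cyclic groups.

For groups of large rank, the order of the group is a very poor bound. Letzter and Morrison [9] proved
$$(p-1)d\le n(\mathbb Z_p^d)\le 600\,pd\,(\log_2(10d))^2 .$$
They asked the following, and also whether similar bounds hold when $p$ is not prime.

**Question** ([9, Section 5]). Is it true that $n(\mathbb Z_p^d)=O(pd)$?

The best general result so far is due to Christoph, Knierim, Martinsson and Steiner [6]. Let $\beta(p,d)$ be the least $m$ such that, for any $m$ linear bases of $\mathbb Z_p^d$, every vector is a subset sum of their multiset union. They proved
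$$n(\mathbb Z_p^d)\le 5d\,\beta(p,d).$$
This gives $n(\mathbb Z_2^d)\le 5d$. With the bound on $\beta$ of Alon, Linial and Meshulam [3], it gives $n(\mathbb Z_p^d)=O(pd\log d)$.

To answer the question by this route one needs $\beta(p,d)=O(p)$, a strong form of the additive basis conjecture of Jaeger, Linial, Payan and Tarsi [8]. For $p=3$, a preprint of Yu [13] announces $\beta(3,d)\le4$, which gives $n(\mathbb Z_3^d)\le 20d$. Yang and Lei [12] recently settled a different problem from [9], on reduced multisets in rank two.

### New results

Let $\Gamma=\mathbb Z_{q_1}\oplus\dots\oplus\mathbb Z_{q_d}$, where the $q_i$ are powers of a prime $p$, and put
$$D(\Gamma)=1+\sum_{i=1}^d(q_i-1).$$
By Olson's theorem [11], this is the Davenport constant of $\Gamma$. Put $\kappa_p=3$ for odd $p$, and $\kappa_2=10$.

**Theorem 1.** *Let $\Gamma$ be a nontrivial finite abelian $p$-group and let $D=D(\Gamma)$. Every $\Gamma$-labelled complete digraph on at least $\kappa_pD$ vertices has a zero-sum cycle that misses at most $D-1$ vertices. Moreover,*
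$$D+1\le n(\Gamma)\le\kappa_pD .$$

The number $D-1$ of missed vertices is best possible. Theorem 1 answers the question affirmatively, and extends the answer to all prime powers.

**Corollary 2.** *For every odd prime power $q$ and every $d\ge1$,*
$$(q-1)d+2\le n(\mathbb Z_q^d)\le 3(q-1)d+3 .$$
*For every prime power $q$ and every $d\geq 1$, we have $n(\mathbb Z_q^d)\le 10qd$.*

Since $\beta(p,d)\ge p-1$, our bound for odd primes is smaller than any bound that the inequality of [6] could give, even assuming the additive basis conjecture. For $\mathbb Z_2^d$, the bound $5d$ of [6] remains better than ours. Together, the two results give $n(\mathbb Z_p^d)\le3pd$ for all primes $p$.

For odd $p$, the proof establishes a general statement about polynomials.

**Theorem 3.** *Let $K$ be a field of characteristic different from $2$. Let $P$ be a polynomial over $K$ of degree at most $t$, with one variable for each arc of the complete digraph on $n\ge3(t+1)$ vertices. If $P(0)\ne0$, then $P$ is nonzero at the incidence vector of some cycle of length at least $n-t$.*

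### Method

The starting point is the proof of [7, Lemma 2]. Diwan considers paths with prescribed ends. At either end he compares an arc $ay$ with a detour $axy$, and applies induction to paths ending or starting at $y$, in a digraph with two fewer vertices. Either the number of path weights grows, or the detours are strongly constrained. Detours of this kind are also used in [2, 6, 9, 10].

Counting weights leads to bounds of order $|\Gamma|$. We keep the induction, but apply it to a function of bounded degree, as supplied by Olson's group algebra method [11]. Comparing an arc with a detour lowers the degree by one. Running the induction on several paths at once shows that long disjoint cycles can be merged into one cycle (Section 3). This allows us to solve the problem with half the degree on each half of the vertex set, multiply the two solutions, and merge the resulting cycles (Section 4). All proofs are self-contained.

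## 2. Functions of bounded degree

Fix a finite set $V$ and a field $K$. Let $\Lambda=\mathbb Z^{V\times V}$, with basis vectors $[uv]$. The diagonal vectors $[vv]$ are included only for notational convenience. We identify a walk or a subdigraph with the sum of its arcs in $\Lambda$. Thus $0$ is the empty digraph, and disjoint union is addition. We write $|C|$ for the length of a cycle $C$.

For $f:\Lambda\to K$ and $s\ge1$, we write $\deg f<s$ if
$$\sum_{J\subseteq\{1,\dots,s\}}(-1)^{|J|}\,f\Big(z+\sum_{l\in J}h_l\Big)=0\qquad\text{for all }z,h_1,\dots,h_s\in\Lambda. \tag{1}$$
In other words, all $s$-fold finite differences of $f$ vanish. The following facts are immediate.

* We have $\deg f<1$ if and only if $f$ is constant.
* The condition $\deg f<s$ is preserved by translating the argument and by restricting to a smaller vertex set.
* If $s\ge2$ and $\deg f<s$, then $z\mapsto f(z+h')-f(z+h)$ has degree $<s-1$, for all $h,h'\in\Lambda$.
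* A polynomial of degree less than $s$ in the coordinates satisfies (1).

Let $K[\Lambda]$ be the group algebra, with basis $X^z$ for $z\in\Lambda$, and let $I$ be the ideal generated by all $X^h-1$. A function $f$ extends to a linear functional $\widetilde f$ on $K[\Lambda]$ by $\widetilde f(X^z)=f(z)$. The ideal $I^s$ is spanned by the elements $X^z\prod_{l=1}^s(1-X^{h_l})$. Therefore
$$\deg f<s\quad\Longleftrightarrow\quad \widetilde f\text{ vanishes on }I^s. \tag{2}$$

An arc labelling by $\Gamma$ extends to a homomorphism $w:\Lambda\to\Gamma$, with $w([vv])=0$. The next lemma is Olson's argument.

**Lemma 4.** *Let $\Gamma$ be a finite abelian $p$-group, $w:\Lambda\to\Gamma$ a homomorphism, and $\varphi:\Gamma\to\mathbb F_p$ any function. Then $\deg(\varphi\circ w)<D(\Gamma)$.*

*Proof.* Let $e_i$ generate the summand $\mathbb Z_{q_i}$. The augmentation ideal $\mathfrak m$ of $\mathbb F_p[\Gamma]$ is generated by the elements $y_i=X^{e_i}-1$, and $y_i^{q_i}=X^{q_ie_i}-1=0$. Every monomial of degree $D(\Gamma)$ in the $y_i$ is divisible by some $y_i^{q_i}$, so $\mathfrak m^{D(\Gamma)}=0$.

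The ring homomorphism $X^z\mapsto X^{w(z)}$ maps $I$ into $\mathfrak m$, so it kills $I^{D(\Gamma)}$. The functional extending $\varphi\circ w$ factors through this homomorphism. Now apply (2). ∎

We can use (1) to change the length of a cycle while keeping $f$ nonzero.

**Lemma 5.** *Let $\deg f<s$. Let $H$ be a union of vertex-disjoint cycles with $f(H)\ne0$, and let $C$ be one of these cycles. In each case below, there is a cycle $C'$ of the stated length, disjoint from the other cycles of $H$, with $f(H-C+C')\ne0$.*

1. *If $|C|\ge s$ and at least $s$ vertices lie outside $H$, then $|C|<|C'|\le|C|+s$.*
2. *If $|C|>3s$, then $|C|-s\le|C'|<|C|$.*

*Proof.* In the first case, choose $s$ distinct arcs $u_lv_l$ of $C$ and $s$ distinct vertices $x_l$ outside $H$. Put
$$h_l=[u_lx_l]+[x_lv_l]-[u_lv_l].$$
Apply (1) with $z=H$. The term with $J=\emptyset$ is nonzero, so the term for some nonempty $J$ is nonzero. This term corresponds to inserting the vertices $x_l$, $l\in J$, into $C$.

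In the second case, choose $s$ pairwise nonconsecutive vertices $x_l$ of $C$, with predecessors $u_l$ and successors $v_l$. The same argument with $-h_l$ in place of $h_l$ deletes a nonempty subset of these vertices from $C$. ∎

## 3. The linkage lemma

Let $k\ge2$. A *$k$-frame* in $V$ consists of distinct *sources* $a_i$ $(i\in\mathbb Z_k)$, distinct *sinks* $b_i$ $(i\in\mathbb Z_k)$, and a set $U\subseteq V$ containing no source or sink. A source is allowed to equal a sink.

A *linkage of shift* $j\in\mathbb Z_k$ is specified by $k$ possibly empty words $W_i$ with letters in $U$, such that no vertex occurs twice in the words taken together. The linkage is the sum of the $k$ walks
$$a_i\,W_i\,b_{i+j}\qquad(i\in\mathbb Z_k).$$
It is *$s$-long* if each walk has at least $s$ arcs, that is, each word has at least $s-1$ letters. A vertex of $U$ is *unused* if it occurs in none of the words.

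We will apply this with $a_i=b_i$ for all $i$. In that case, $k$ disjoint cycles, one through each $a_i$ and otherwise inside $U$, form a linkage of shift $0$. Every linkage of shift $1$ is a single cycle.

**Lemma 6 (linkage lemma).** *Fix a $k$-frame, an integer $s\ge1$, and a function $f:\Lambda\to K$ with $\deg f<s$. Assume one of the following.*

* **(a)** *The characteristic of $K$ does not divide $k$, and $|U|\ge k(s-1)+2$.*
* **(b)** *We have $k=2$ and $f=\varphi\circ w$, where $w$ is a homomorphism from $\Lambda$ to a finite abelian group $\Gamma$ and $\varphi:\Gamma\to K$. Also $|U|\ge2s+3r$ for an integer $r$ with $(4/3)^r>|\Gamma|$.*

*If $f$ vanishes on every linkage of shift $1$ having at least $s$ arcs in total, then $f$ vanishes on every $s$-long linkage of every shift.*

Case (b) is needed only for $2$-groups.

*Proof.* We use induction on $s$, for all frames and functions simultaneously. If $s=1$, then $f$ is constant. It vanishes on the linkage of shift $1$ with all words empty, so $f=0$. Now let $s\ge2$.

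**Step 1. Adding an unused vertex at either end of a word of an $s$-long linkage does not change the value of $f$.**

Let $L$ be an $s$-long linkage of shift $j$, and let $x$ be unused. Let $y$ be the first letter of $W_i$, which exists since $s\ge2$. Define
$$g(z)=f\big(z+[a_ix]+[xy]\big)-f\big(z+[a_iy]\big).$$
Then $\deg g<s-1$.

Form a new frame by replacing the source $a_i$ with $y$, and $U$ with $U\setminus\{x,y\}$. Whichever of (a) and (b) was assumed holds for this frame, with $g$ and $s-1$ in place of $f$ and $s$. In case (a), this uses $k\ge2$. In case (b), note that $g(z)$ depends only on $w(z)$.

Let $M$ be a linkage of shift $1$ in the new frame with at least $s-1$ arcs. Both $M+[a_ix]+[xy]$ and $M+[a_iy]$ are linkages of shift $1$ in the old frame with at least $s$ arcs. Hence $g(M)=0$.

By induction, $g$ vanishes on all $(s-1)$-long linkages of the new frame. One of these is $L-[a_iy]$. Therefore
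$$f\big(L-[a_iy]+[a_ix]+[xy]\big)=f(L).$$
This proves the claim for the beginning of $W_i$.

For the end of $W_i$, let $y$ be its last letter, replace the sink $b_{i+j}$ with $y$, and argue in the same way with
$$g(z)=f\big(z+[yx]+[xb_{i+j}]\big)-f\big(z+[yb_{i+j}]\big).$$

**Step 2. For each $j$, the function $f$ takes a single value $c_j$ on the $s$-long linkages of shift $j$.**

Put $m=s-1$. Call a linkage *tight* if all its words have exactly $m$ letters. By Step 1, we can delete end letters from an $s$-long linkage until it is tight, without changing $f$. So it suffices to compare tight linkages of shift $j$. Under either hypothesis, tight linkages exist and each has at least two unused vertices.

We first show that replacing one letter of a tight linkage by an unused vertex $y$ preserves $f$. Let the word concerned be $u_1\dots u_m$ before the replacement and $u'_1\dots u'_m$ after it. Choose an unused vertex $x\ne y$, and consider the sequence
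$$u_1,\dots,u_m,\ x,\ u'_1,\dots,u'_m .$$
No term occurs in another word. Equal terms are exactly $m+1$ positions apart, so any $m+1$ consecutive terms are distinct. Slide a window of length $m$ along this sequence, each time first appending the next term and then deleting the first letter. All intermediate linkages are $s$-long, and each operation preserves $f$ by Step 1. The final word is $u'_1\dots u'_m$, as required.

Any tight linkage can be changed into any other of the same shift by such replacements. Indeed, correct the $km$ positions one at a time. If the vertex wanted in a position is currently used elsewhere, first replace it there by an unused vertex. This does not disturb a position that is already correct. Step 2 follows.

A tight linkage has $ks\ge s$ arcs, so $c_1=0$ by assumption. It remains to show that all the $c_j$ are equal.

**Step 3(a). The values $c_j$ are equal under hypothesis (a).**

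Take a tight linkage $L$ of shift $j$, and write its walks as
$$a_i=v_{i,0},\ v_{i,1},\ \dots,\ v_{i,s}=b_{i+j}.$$
For $1\le l\le s$, put
$$h_l=\sum_{i\in\mathbb Z_k}\big([v_{i,l-1}v_{i+1,l}]-[v_{i,l-1}v_{i,l}]\big).$$
Adding $h_l$ rotates the connections between layers $l-1$ and $l$ by one place. Hence $L+\sum_{l\in J}h_l$ is a tight linkage of shift $j+|J|$. By (1),
$$\sum_{e=0}^s(-1)^e\binom se c_{j+e}=0\qquad\text{for every }j\in\mathbb Z_k.$$

Let $T$ be the cyclic shift operator on $K^{\mathbb Z_k}$. We have shown that $(1-T)^sc=0$, and clearly $(1-T^k)c=0$. Since $k\ne0$ in $K$, the polynomial $1-Y^k$ has a simple root at $Y=1$. So its greatest common divisor with $(1-Y)^s$ is $1-Y$. It follows that $(1-T)c=0$, as required.

**Step 3(b). The values $c_0,c_1$ are equal under hypothesis (b).**

Since $f(z)$ depends only on $w(z)$, it suffices to find two $s$-long linkages with the same weight and different shifts.

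Put $N=r+s$, $(u_0,v_0)=(a_0,a_1)$ and $(u_N,v_N)=(b_0,b_1)$. Choose distinct vertices $u_l,v_l$ $(1\le l<N)$ and $x_1,\dots,x_r$ in $U$. This is possible because $2(N-1)+r\le2s+3r$.

We build linkages by joining each pair $(u_{l-1},v_{l-1})$ to the next pair with two disjoint paths. For $l>r$, we always use the arcs $u_{l-1}u_l$ and $v_{l-1}v_l$. For $l\le r$, write $u,v,u',v',x$ for $u_{l-1},v_{l-1},u_l,v_l,x_l$, and allow the following six choices.

| $i$ | $P_i$ | $P_i'$ |
|---|---|---|
| 1 | $uu'$ and $vv'$ (straight) | $uv'$ and $vu'$ (crossed) |
| 2 | $uxv'$ and $vu'$ (crossed) | $uxu'$ and $vv'$ (straight) |
| 3 | $uv'$ and $vxu'$ (crossed) | $uu'$ and $vxv'$ (straight) |

Every sequence of choices gives an $s$-long linkage. Its shift is the number of crossed choices modulo $2$. Comparing arcs gives
$$P_1+P_2+P_3=P'_1+P'_2+P'_3\quad\text{in }\Lambda.$$
This is the classical fact that the even and the odd $3\times3$ permutation matrices have the same sum.

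Assign to each choice a value in $\Gamma\times\mathbb Z_2$. The first coordinate is its weight, and the second is $1$ if the choice is crossed and $0$ otherwise. Let $\alpha_i,\alpha_i'$ be the values of $P_i,P_i'$, and put $\iota=(0,1)$. Then
$$\sum_{i=1}^3(\alpha_i-\alpha_i')=\iota. \tag{3}$$

Let $S_l$ be the set of sums of values obtainable from the first $l$ choices, with $S_0=\{0\}$. If two elements of $S_r$ differ by $\iota$, we are done. Suppose not. Then $|S_r|\le|\Gamma|$. Also $S_l\cap(S_l+\iota)=\emptyset$ for every $l\le r$, since $S_r$ contains a translate of $S_l$.

Fix $l$ with $1\le l\le r$, and put $S=S_{l-1}$. The function $\lambda(\gamma)=|(S+\gamma)\setminus S|$ satisfies
$$\lambda(\gamma+\gamma')\le\lambda(\gamma)+\lambda(\gamma')\qquad\text{and}\qquad\lambda(\iota)=|S|.$$
By (3), some $i$ has $\lambda(\alpha_i-\alpha_i')\ge|S|/3$. Hence
$$|S_l|\ge|(S+\alpha_i)\cup(S+\alpha_i')|\ge\tfrac43|S_{l-1}|.$$
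Thus $|S_r|\ge(4/3)^r>|\Gamma|$, a contradiction. ∎

## 4. Halving the degree

**Proposition 7.** *Let $k\in\{2,3\}$, and let $K$ be a field whose characteristic is not $k$. Let $s\ge1$ and $|V|\ge3(k-1)s$. Suppose that $f:\Lambda\to K$ satisfies $\deg f<s$ and $f(0)\ne0$. Then $f(H)\ne0$ for some nonempty union $H$ of at most $k-1$ vertex-disjoint cycles, each of length between $2s+1$ and $3s$.*

In particular, for $k=2$ the digraph $H$ is a single cycle.

*Proof.* We use induction on $s$. If $s=1$, then $f$ is a nonzero constant, and any triangle will do.

Let $s\ge2$, and put $s_1=\lfloor s/2\rfloor$ and $s_2=\lceil s/2\rceil$. Then $1\le s_i\le s-1$ and $2s_i+1\ge s$. Choose disjoint sets $V_1,V_2\subseteq V$ with $|V_i|=3(k-1)s_i$. Let $\mathcal H_i$ be the family of nonempty unions of at most $k-1$ disjoint cycles in $V_i$, each of length between $2s_i+1$ and $3s_i$.

**Multiplying.** By (2) and the induction hypothesis on $V_i$, every linear functional on $K[\Lambda]$ that vanishes on $I^{s_i}$ and on all $X^H$ with $H\in\mathcal H_i$ also vanishes on $X^0=1$. By linear algebra,
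$$1\in I^{s_i}+\operatorname{span}\{X^H:H\in\mathcal H_i\}.$$
So there is a linear combination $A_i$ of the $X^H$, $H\in\mathcal H_i$, with $1-A_i\in I^{s_i}$. Then $(1-A_1)(1-A_2)\in I^s$, and (2) gives
$$0\ne f(0)=\widetilde f(A_1)+\widetilde f(A_2)-\widetilde f(A_1A_2).$$

Consequently $f(H)\ne0$ for some $H$ of the form $H_1$, $H_2$ or $H_1+H_2$, with $H_i\in\mathcal H_i$. Since $V_1$ and $V_2$ are disjoint, $H$ is a nonempty union of at most $2(k-1)$ disjoint cycles. Each has length between $s$ and $3(s-1)$.

**Merging.** Suppose that $H$ has at least $k$ cycles. Write
$$H=H'+\sum_{i\in\mathbb Z_k}C_i,$$
where the $C_i$ are cycles and $H'$ consists of at most $k-2$ further cycles. Choose $a_i=b_i$ on $C_i$, and let $U$ consist of all vertices outside $H'$ other than the $a_i$. Then
$$|U|\ge\begin{cases}3s-2\ \ge\ 2(s-1)+2,&k=2,\\[2pt] 6s-3(s-1)-3\ \ge\ 3(s-1)+2,&k=3.\end{cases}$$

The function $z\mapsto f(z+H')$ has degree $<s$ and is nonzero on the $s$-long linkage $\sum_iC_i$. By Lemma 6(a), it is nonzero on some linkage of shift $1$ with at least $s$ arcs. That linkage is a single cycle $C$, disjoint from $H'$. Replace $H$ by $H'+C$.

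Whether or not merging was needed, we now have $f(H)\ne0$, where $H$ is a nonempty union of at most $k-1$ disjoint cycles, each of length at least $s$.

**Adjusting lengths.** While some cycle of $H$ is longer than $3s$, shorten it by Lemma 5(2). When this stops, all lengths lie between $s$ and $3s$.

If some cycle now has length at most $2s$, then $H$ covers at most
$$2s+3s(k-2)\le|V|-s$$
vertices. Lemma 5(1) replaces that cycle by a longer one, of length at most $3s$. Repeating this brings all lengths between $2s+1$ and $3s$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 3.** Apply Proposition 7 with $k=2$, $s=t+1$ and $f=P$. It gives a cycle of length at least $s$ on which $P$ is nonzero. By Lemma 5(1), a longest such cycle misses at most $s-1=t$ vertices. ∎

**Proof of Theorem 1.** Let $w$ be a $\Gamma$-labelling of the complete digraph on $V$, where $|V|\ge\kappa_pD$. Define $f:\Lambda\to\mathbb F_p$ by
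$$f(z)=\begin{cases}1,&w(z)=0,\\0,&w(z)\ne0.\end{cases}$$
Then $f(0)=1$, and $\deg f<D$ by Lemma 4. It suffices to find a cycle $C$ with $|C|\ge D$ and $f(C)\ne0$. Indeed, Lemma 5(1) then shows that a longest zero-sum cycle misses at most $D-1$ vertices.

If $p$ is odd, Proposition 7 with $k=2$ and $s=D$ gives such a cycle.

Let $p=2$. Proposition 7 with $k=3$ and $s=D$ gives a union $H$ of one or two disjoint cycles, each longer than $D$, with $f(H)\ne0$. If there is one cycle, we are done. Otherwise write $H=C_0+C_1$, choose $a_i=b_i$ on $C_i$, and put $U=V\setminus\{a_0,a_1\}$.

Let $r=\lceil5(D-1)/2\rceil$. Since $(4/3)^5>4$ and $D\ge2$,
$$|\Gamma|=\prod_iq_i\le\prod_i2^{q_i-1}=2^{D-1}<(4/3)^r .$$
Also $r\le(5D-4)/2$, so
$$2D+3r\le10D-2\le|U|.$$
Thus hypothesis (b) of Lemma 6 holds with $s=D$. Since $f$ is nonzero on the $D$-long linkage $H$, it is nonzero on some linkage of shift $1$ with at least $D$ arcs. This is the required cycle.

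For the lower bound we use a standard construction. Let $g_1,\dots,g_{D-1}$ consist of $q_i-1$ copies of a generator of $\mathbb Z_{q_i}$, for each $i$. No nonempty subsequence has sum zero. On the vertex set $\{0,\dots,D-1\}$, label the arc $ij$ by $g_i$ if $i>j$, and by $0$ otherwise. Every cycle has a decreasing arc, and its decreasing arcs have distinct tails. Its weight is therefore the sum of a nonempty subsequence of the $g_i$, and is nonzero. Hence $n(\Gamma)\ge D+1$. ∎

Corollary 2 follows because $D(\mathbb Z_q^d)=(q-1)d+1$.

To see that $D-1$ missed vertices may be necessary, choose distinct vertices $v_1,\dots,v_{D-1}$. Label all arcs leaving $v_i$ by $g_i$, and all other arcs by $0$. Every zero-sum cycle avoids all the $v_i$.

## 6. Consequences and remarks

In an undirected graph with weights on both vertices and edges, the weight of a cycle is the sum of the weights of its vertices and edges.

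**Corollary 8.** *Let $\Gamma$ be a nontrivial finite abelian $p$-group, and put $n=\kappa_pD(\Gamma)$. Let $G$ be an undirected graph whose vertices and edges are weighted by $\Gamma$. If $G$ contains $K_n$ as a subgraph, or $K_{2n}$ as a minor, then $G$ has a cycle of weight zero.*

*Proof.* In a copy of $K_n$, label the arc $uv$ by the weight of $u$ plus the weight of the edge $uv$. Theorem 1 gives a zero-sum directed cycle of length at least $n-D(\Gamma)+1\ge3$. It is an undirected cycle of weight zero.

For minors we use the reduction from [2]. Name the branch sets $B_i^-,B_i^+$ for $1\le i\le n$, and choose edges $x_i^-x_i^+$ with $x_i^\pm\in B_i^\pm$. For $i\ne j$, choose a path from $x_i^+$ to $x_j^-$ inside $B_i^+\cup B_j^-$. Label the arc $ij$ by the weight of this path, including its end vertices, plus the weight of the edge $x_j^-x_j^+$. Every directed cycle then corresponds to a cycle of $G$ with the same weight, and Theorem 1 applies. ∎

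**Characteristic two.** Theorem 3 fails over $\mathbb F_2$ for every $n$, already for quadratic polynomials. Order the vertices, write $x_{vv}$ as an abbreviation for $1-\sum_{u\ne v}x_{vu}$, and put
$$P=1+\sum_{u\ne v}x_{uv}+\sum_{u<v}\ \sum_{u'>v'}x_{uu'}x_{vv'} .$$
Then $P(0)=1$. On a cycle of length $\ell$, the last sum counts the inversions of an $\ell$-cycle, so it equals $\ell-1$ modulo $2$. Hence $P$ vanishes on every cycle. This explains why the proof for $2$-groups uses the size of $\Gamma$ as well as the degree bound.

**What remains open.** We have not determined the exact value of $n(\Gamma)$, and the lower bound $D(\Gamma)+1$ is not always attained. For example, write $\mathbb Z_2^2=\{0,a,b,c\}$, and label the complete digraph on $\mathbb Z_3\cup\{\infty\}$ by
$$w(\infty,i)=0,\qquad w(i,\infty)=a,\qquad w(i,i+1)=b,\qquad w(i+1,i)=c .$$
Cycles of length two or four have weight $a$, and triangles have weight $b$ or $c$. Thus $n(\mathbb Z_2^2)\ge5=D(\mathbb Z_2^2)+2$.

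Our proof uses the $p$-group assumption through Lemma 4. We do not know whether $n(\Gamma)$ is at most an absolute constant times the Davenport constant for every finite abelian group.
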